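\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Si}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large\bf Cohomology of twisted matrix polynomials\\[2pt] from the bar resolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Touz\'e's formula for the bifunctor cohomology of twisted symmetric powers of $gl$, with no Schur functors, good filtrations or change of characteristic.
\end{abstract}

\section{Introduction}

Strict polynomial functors have made many Ext groups between Frobenius twists computable \cite{FS,FFSS,C1}. Representations built from the adjoint representation $gl$ call for functors of two variables. Franjou and Friedlander attach to a bifunctor $B$ of bidegree $(b,b)$ a cohomology $H^*_\PP(GL,B)$, which agrees with $H^*_{\mathrm{rat}}(GL_N,B(\K^N,\K^N))$ once $N\ge b$ \cite[Th.~1.5]{FF}. The subject of this note is the following theorem of Touz\'e \cite{T1}. We write $z_\sigma$ for the order of the centralizer of $\sigma$ in $\Si_d$.

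\begin{theorem}\label{main}
Let $\K$ be a field of characteristic $p>0$, let $r\ge0$, and let $\mu=(\mu_1,\dots,\mu_n)$ be a partition of $d$, with Young subgroup $\Si_\mu\subset\Si_d$. The graded vector spaces
$$H^*_\PP(GL,S^{\mu_1(r)}gl\otimes\dots\otimes S^{\mu_n(r)}gl)
\quad\text{and}\quad H^*_\PP(GL,\otimes^{d(r)}gl)_{\Si_\mu}$$
have the same Poincar\'e series, namely
\begin{equation}\label{series}
\frac1{|\Si_\mu|}\sum_{\sigma\in\Si_\mu}z_\sigma
\prod_{c\text{ cycle of }\sigma}\frac{1-t^{2p^r|c|}}{1-t^{2|c|}}\;.
\end{equation}
\end{theorem}

The proof in \cite{T1} combines the Cauchy filtration \cite{ABW}, Cha{\l}upnik's computation of extensions between twisted Weyl and Schur functors \cite[Th.~6.1]{C1}, and a comparison of different characteristics. The shortest route we know through the later literature uses the twisting spectral sequence \cite[Th.~7.1]{T2}, \cite[\S3.1]{T3}. This is obtained by applying a twisted Yoneda formula, (\ref{tY}) below, to an injective coresolution. It reduces the theorem to a character count and to the vanishing of $H^{>0}_\PP(GL,S^\nu gl)$ for all $\nu$. The vanishing is needed even if one invokes the general collapsing theorem \cite{C2,T3}. It is supplied by the theory of good filtrations: the Cauchy filtration again, good filtrations of tensor products, and the vanishing of higher extensions from Weyl to Schur functors.

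Our proof removes this theory altogether. We apply the twisted Yoneda formula to a \emph{left} resolution, the bar resolution in one of the two variables. The resulting spectral sequence proves its own degeneration. For $r=0$ it identifies a homology group in degree $m$ with a cohomology group in degree $-m$, so both vanish unless $m=0$. For arbitrary $r$, those same homology groups form its second page. This way of trapping a group in degree zero is known for the Hochschild homology of algebras of finite global dimension: see Keller \cite{K}, and Shklyarov \cite{S} for the argument by duality.

Section 2 proves the theorem. The twisted Yoneda formula is due to Cha{\l}upnik \cite[Th.~4.3]{C1}. We prove it in Section 3 by the method of Troesch and Touz\'e, so that no earlier computation of higher Ext groups is assumed. Beyond the formalism of functors, we use only Koszul complexes, the labelling of simple modules by highest weights, and the scalar product of symmetric functions.

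\section{Computing the Poincar\'e series of $H^*_\PP(GL,S^{\mu(r)}gl)$}

Bifunctor cohomology commutes naturally with field extension \cite[Prop.~3.1]{FF}, so we take $\K$ algebraically closed. Morphisms of strict polynomial functors are then ordinary natural transformations. The letters $V,W,X,Y,Z$ denote finite dimensional vector spaces, and $U=\K^d$.

Let $\PP_d$ be the category of homogeneous strict polynomial functors of degree $d$. For $F,G\in\PP_d$ and a bifunctor $B$ of bidegree $(d,d)$, put
\begin{gather*}
F^\sharp(V)=F(V^\vee)^\vee,\qquad S^d_Y(W)=S^d(Y\otimes W),\qquad S^\mu=S^{\mu_1}\otimes\dots\otimes S^{\mu_n},\\
gl(V,W)=V^\vee\otimes W,\qquad (F\boxtimes G)(V,W)=F(V^\vee)\otimes G(W),\\
H^*(B)=H^*_\PP(GL,B)=\Ext^*(\Gamma^dgl,B).
\end{gather*}
The exponent $(r)$ on a functor or bifunctor means precomposition by the $r$-th Frobenius twist in each variable. We use three standard facts.
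\begin{enumerate}
\item[(a)] Evaluation on $U$ is an equivalence from $\PP_d$ to finite dimensional modules over the Schur algebra $A=\Gamma^d\End(U)$ \cite[Th.~3.2]{FS}. In the same way, $B\mapsto B(U^\vee,U)$ identifies bifunctors with $A\otimes A$-modules (see \cite[Prop.~1.2]{FF}).
\item[(b)] The functor $S^d_Y$ is injective, and there are natural isomorphisms
$$\Hom_\PP(F^\sharp,S^d_Y)\simeq F(Y),\qquad H^*(F\boxtimes G)\simeq\Ext^*_\PP(F^\sharp,G)$$
(\cite[Th.~2.10]{FS} and \cite[Th.~1.5]{FF}).
\item[(c)] The simple objects $L_\lambda$ of $\PP_d$ are indexed by the partitions of $d$. The lexicographically highest weight of $L_\lambda(U)$ is $\lambda$, with multiplicity one \cite[\S3.5]{G}. By (a), the simple bifunctors are the $L_\lambda\boxtimes L_\nu$.
\end{enumerate}

Let $E_r$ be the graded vector space equal to $\K$ in degrees $0,2,\dots,2p^r-2$ and zero elsewhere. We regard a grading as an action of $\K^\times$, so that a strict polynomial functor takes graded spaces to graded spaces. The twisted Yoneda formula (Proposition~\ref{twisted}) is a graded isomorphism, natural in $F$ and in $Y$:
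\begin{equation}\label{tY}
H^*\big((F\boxtimes S^d_Y)^{(r)}\big)\simeq F(Y\otimes E_r).
\end{equation}
For $r=0$ it is just (b).

We first reduce the problem to an untwisted $H^0$, and then find the dimension of that space. For convergence we need a classical finiteness result \cite{AB,D}. We recall its proof by exterior powers (compare \cite{AB,To}).

\begin{lemma}\label{finite}
Every bifunctor has a finite projective resolution.
\end{lemma}

\begin{proof}
The $\Gamma^a$ are projective, and tensor products of projective functors are projective. The exact Koszul complex
$$0\to\Gamma^m\to\Gamma^{m-1}\otimes\Lambda^1\to\dots\to\Gamma^1\otimes\Lambda^{m-1}\to\Lambda^m\to0$$
therefore shows, by induction on $m$, that $\Lambda^m$ has finite projective dimension. So does $\Lambda^{\lambda'_1}\otimes\Lambda^{\lambda'_2}\otimes\cdots$, where $\lambda'$ is the conjugate of a partition $\lambda$. This functor has highest weight $\lambda$, with multiplicity one. Its composition factors are thus $L_\lambda$, once, and some $L_\nu$ with $\nu<\lambda$. By induction every $L_\lambda$ has finite projective dimension. The same follows for the $L_\lambda\boxtimes L_\nu$, and then for all bifunctors.
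\end{proof}

\begin{proposition}\label{key}
For every $X$ we have $H^{>0}(S^d(X\otimes gl))=0$. For every $r\ge0$ there is an isomorphism, natural in $X$,
$$H^*\big(S^d(X\otimes gl^{(r)})\big)\simeq H^0\big(S^d(X\otimes E_r\otimes gl)\big),$$
which takes the cohomological grading to the grading induced by $E_r$.
\end{proposition}

\begin{proof}
Let $P=\Gamma^d\Hom(U,-)$, with its right action of $A$. Every $G\in\PP_d$ is resolved, naturally in $G$, by the bar complex $(P\otimes A^{\otimes m}\otimes G(U))_{m\ge0}$. Indeed, the value of this complex on $U$ is the usual bar resolution of the $A$-module $G(U)$. Taking $G=S^d(-\otimes X\otimes W)$ and evaluating on $V^\vee$, we get an exact sequence of bifunctors
$$\dots\to Q_1\to Q_0\to S^d(X\otimes gl)\to0,\qquad
Q_m=(P\otimes A^{\otimes m})\boxtimes S^d_{U\otimes X}.$$

Let $C_m(X)=P(U\otimes X)\otimes A^{\otimes m}$ be the Hochschild chain complex of the $A$-bimodule $P(U\otimes X)=\Gamma^d(\End(U)\otimes X)$. Formula (\ref{tY}) gives
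$$H^*(Q_m^{(r)})\simeq C_m(X\otimes E_r).$$
These isomorphisms commute with the face maps. For all faces but the last, this is naturality in $F$. The last face lets $A$ act on $S^d_{U\otimes X}$. Since $\K$ is infinite, $A$ has a basis of elements $g^{\otimes d}$ with $g\in\End(U)$. Such an element acts through the linear endomorphism $g\otimes1$ of $U\otimes X$, so naturality in $Y$ applies.

By Lemma~\ref{finite}, $\Gamma^{dp^r}gl$ has a finite projective resolution $R_\bullet$. The double complex $\Hom(R_j,Q_m^{(r)})$ is nonzero for only finitely many $j$, so both of its spectral sequences converge. Taking homology first in $m$ shows that the total complex computes $H^*(S^d(X\otimes gl^{(r)}))$. The other order gives a spectral sequence, natural in $X$, with second page and abutment
\begin{equation}\label{ss}
H_m\big(C_\bullet(X\otimes E_r)\big)^j\ \Longrightarrow\ H^{j-m}\big(S^d(X\otimes gl^{(r)})\big).
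\end{equation}
On the left, $j$ is the degree induced by $E_r$.

First take $r=0$. Only $j=0$ occurs, so
\begin{equation}\label{zero}
H_m(C_\bullet(X))\simeq H^{-m}(S^d(X\otimes gl))\qquad\text{for all }m\in\mathbb Z.
\end{equation}
The left side vanishes for $m<0$ and the right side for $m>0$. Hence both vanish for $m\ne0$, which proves the first assertion.

Now let $r$ be arbitrary. The vanishing just proved holds for every vector space, and in particular for $X\otimes E_r$. So (\ref{ss}) is concentrated in the column $m=0$, and its abutment is $H_0(C_\bullet(X\otimes E_r))$. By (\ref{zero}) this is $H^0(S^d(X\otimes E_r\otimes gl))$. The last identification preserves degrees, because by naturality it commutes with the action of $\K^\times$ on $E_r$.
\end{proof}

It remains to count. Let $\ch B$ be the character of $B(U^\vee,U)$ as a representation of $GL(U)\times GL(U)$. It is symmetric of degree $d$ in each of two sets $x,y$ of $d$ variables. For $\sigma\in\Si_d$, let $\psi_\sigma(x)=\prod_c\sum_ix_i^{|c|}$, the product being over the cycles of $\sigma$, and let $h_\nu$ be the character of $S^\nu$. For the usual scalar product of symmetric functions, $\langle f,h_\nu\rangle$ is the coefficient of $x^\nu$ in $f$, and $\langle\psi_\sigma,\psi_\sigma\rangle=z_\sigma$ \cite[I.4]{M}.

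\begin{lemma}\label{euler}
If $\ch B=\sum_if_i(x)g_i(y)$, where the $f_i,g_i$ are symmetric of degree $d$ with rational coefficients, then
$$\sum_j(-1)^j\dim H^j(B)=\sum_i\langle f_i,g_i\rangle.$$
\end{lemma}

\begin{proof}
The left side is a finite sum by Lemma~\ref{finite}, and it is additive in short exact sequences. By (c), the characters of the simple bifunctors are linearly independent, so it is a linear function of $\ch B$. It therefore suffices to treat the bifunctors $F\boxtimes S^\nu$, whose characters span. The functor $S^\nu$ is the summand of $S^d_U$ of weight $\nu$ in $U$. By (b), $H^*(F\boxtimes S^\nu)$ is the $\nu$-weight space of $F(U)$, placed in degree zero. Its dimension is $\langle\ch F,h_\nu\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Proposition~\ref{key}, take $X=\K^n$ and keep the part of weight $\mu$ for the diagonal torus of $GL(X)$. This gives
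\begin{equation}\label{mu}
H^*(S^{\mu(r)}gl)\simeq H^0(S^\mu(E_r\otimes gl)).
\end{equation}
The bifunctor $S^\mu(E_r\otimes gl)$ is a summand of $S^d(X\otimes E_r\otimes gl)$, so it has no higher cohomology. Its value $S^\mu(E_r\otimes U\otimes U)$ has a basis of monomials, indexed by the $\Si_\mu$-orbits of $d$-tuples of basis vectors. By Burnside's lemma, its graded character is
$$\frac1{|\Si_\mu|}\sum_{\sigma\in\Si_\mu}\psi_\sigma(1,t^2,\dots,t^{2p^r-2})\,\psi_\sigma(x)\,\psi_\sigma(y).$$
Lemma~\ref{euler}, applied in each degree, replaces $\psi_\sigma(x)\psi_\sigma(y)$ by $z_\sigma$. Thus the Poincar\'e series of (\ref{mu}) is (\ref{series}).

For the partition $(1,\dots,1)$, the isomorphism (\ref{mu}) is $\Si_d$-equivariant, by naturality with respect to the permutation matrices of $X=\K^d$. By (b), $H^0(gl^{\otimes d})=\End_\PP(\otimes^d)=\K\Si_d$. We recover \cite[Th.~1.8]{FF}:
$$H^*(\otimes^{d(r)}gl)\simeq E_r^{\otimes d}\otimes\K\Si_d,$$
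where $\Si_d$ permutes the factors $E_r$ and acts on $\K\Si_d$ by conjugation. This is a graded permutation module, so its $\Si_\mu$-coinvariants have a basis indexed by orbits. The basis elements fixed by $\sigma$ have generating series $z_\sigma\,\psi_\sigma(1,t^2,\dots,t^{2p^r-2})$. Burnside's lemma gives (\ref{series}) again.
\end{proof}

\section{The twisted Yoneda formula}

We follow Touz\'e's argument \cite[\S4]{T2}: maps from a twisted functor into a Troesch coresolution form a complex concentrated in even degrees. We only need Troesch's complex \cite{Tr} for a single twist, which we iterate. Its exactness comes from a periodicity of symmetric powers that is familiar for $\mathbb Z/p$-modules \cite{AF}.

Consider modules over the Hopf algebra $\K[\partial]/(\partial^p)$, with $\partial$ primitive. They are sums of Jordan blocks, and the free blocks are those of size $p$. The tensor product of a free module with any module is free. Let $T$ be the free module of rank one, with basis $e_a=\partial^ae_0$ for $0\le a<p$, graded by $\deg e_a=a$.

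\begin{lemma}\label{free}
The algebra map $z^{(1)}\mapsto(z\otimes e_0)^p$ embeds $S^m(Z^{(1)})$ in $S^{mp}(Z\otimes T)$ as a submodule killed by $\partial$, with free quotient.
\end{lemma}

\begin{proof}
Since $S^*(Z\otimes T)\simeq S^*(T)^{\otimes\dim Z}$, it is enough to show that $S^*(T)$ is the direct sum of $\K[e_0^p]$ and a free module. For $0<i<p$, the modules $S^iT$ and $\Lambda^iT$ are summands of $T^{\otimes i}$, hence free. The module $\Lambda^pT$ is trivial. So for $k\ge p$ the exact Koszul complex
$$0\to S^{k-p}T\to\Lambda^{p-1}T\otimes S^{k-p+1}T\to\dots\to\Lambda^1T\otimes S^{k-1}T\to S^kT\to0$$
exhibits $S^{k-p}T$ as a $(p-1)$-st syzygy of $S^kT$. Taking a syzygy turns a nonfree block of size $a$ into one of size $p-a$. Doing so $p-1$ times changes nothing, since either $p-1$ is even or $p=2$ and $a=1$.

By induction, $S^kT$ is free if $p\nmid k$, and has exactly one nonfree block if $p\mid k$. In the second case $S^kT$ is the direct sum of the submodule $\K e_0^k$ and its part of positive degree. That part must therefore be free.
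\end{proof}

The additive group acts on $T$ by $u(s)=\sum_{a<p}s^a\partial^a/a!$. For a strict polynomial functor $G$, expand $G(u(s))=\sum_a s^a\partial_a$. The operator $\partial_a$ on $G(T)$ raises the degree by $a$. From $u(s)u(s')=u(s+s')$ we get $\partial_a\partial_b=\binom{a+b}a\partial_{a+b}$, and hence $(\partial_{p^i})^p=0$. For each $i\ge0$ we can therefore form a complex $D_iG$, natural in $G$, from homogeneous parts of $G(T)$:
$$(D_iG)^{2a}=G(T)^{ap^{i+1}},\qquad (D_iG)^{2a+1}=G(T)^{ap^{i+1}+p^i}\qquad(a\ge0).$$
Its differentials are alternately $\partial_{p^i}$ and $(\partial_{p^i})^{p-1}$.

\begin{lemma}\label{step}
Applying $D_i$ to the functor $S^{mp}((Z\otimes-)^{(i)})$ gives a coresolution of $S^m(Z^{(i+1)})$, natural in $Z$.
\end{lemma}

\begin{proof}
First let $i=0$. Then $\partial_1=\partial$, and the construction makes sense, and is exact, on all nonnegatively graded $\K[\partial]/(\partial^p)$-modules. A free graded block occupies $p$ consecutive degrees, of which exactly one is $0$ and exactly one is $1$ modulo $p$. It contributes two adjacent one-dimensional terms joined by an isomorphism. So free modules give acyclic complexes, and Lemma~\ref{free} gives the result.

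Twisting $T$ multiplies its degrees by $p$ and replaces $s$ by $s^p$ in the matrix of $u(s)$. Hence $D_i(G^{(i)})\simeq D_0G$, naturally in $G$. The general case is thus the case $i=0$ for the space $Z^{(i)}$.
\end{proof}

\begin{proposition}\label{twisted}
For $F\in\PP_d$ and $r\ge0$ there is a graded isomorphism $H^*((F\boxtimes S^d_Y)^{(r)})\simeq F(Y\otimes E_r)$, natural with respect to morphisms of $F$ and linear maps of $Y$.
\end{proposition}

\begin{proof}
By (b), the left side is $\Ext^*_\PP((F^{(r)})^\sharp,(S^d_Y)^{(r)})$. Regard
$$S^{dp^r}(Z\otimes T_0\otimes\dots\otimes T_{r-1})$$
as a functor of the variables $T_0,\dots,T_{r-1}$, and apply $D_i$ in the variable $T_i$ for each $i$. By naturality this yields an $r$-fold complex. Let $J(Z)$ be its total complex.

Take cohomology in the directions $0,1,\dots,r-1$ in turn. By Lemma~\ref{step}, it is concentrated in degree zero at each step. After $i$ steps, what is left is the multicomplex obtained from $S^{dp^{r-i}}((Z\otimes T_i\otimes\dots\otimes T_{r-1})^{(i)})$ by applying $D_i,\dots,D_{r-1}$. Thus $J(Z)$ is a coresolution of $S^d(Z^{(r)})$, natural in $Z$.

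As $\K$ is perfect, twisting is a self-equivalence of the category of vector spaces, so we may write $Y=Y_0^{(r)}$ functorially in $Y$. Then $J(Y_0\otimes-)$ is a coresolution of $(S^d_Y)^{(r)}$. Its terms are summands of $S^{dp^r}_{Y_0\otimes T^{\otimes r}}$, hence injective. By (b), the functor $\Hom_\PP((F^{(r)})^\sharp,-)$ turns it into the total complex obtained by applying the $D_i$ to
$$F\big(Y\otimes T_0^{(r)}\otimes\dots\otimes T_{r-1}^{(r)}\big).$$
Here every degree in the variable $T_i$ is divisible by $p^r$, and so by $p^{i+1}$. Consequently the whole space appears in the complex, in even cohomological degrees, and the differential is zero.

The cohomological grading is the one induced by placing $e_{a_0}^{(r)}\otimes\dots\otimes e_{a_{r-1}}^{(r)}$ in degree $2\sum_ia_ip^{r-1-i}$. These numbers run exactly once through $0,2,\dots,2p^r-2$. The complex is therefore $F(Y\otimes E_r)$, and every identification made is natural in $F$ and $Y$.
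\end{proof}

\end{document}
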